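\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\uV}{\underline{V}}
\newcommand{\uW}{\underline{W}}
\newcommand{\uM}{\underline{M}}
\newcommand{\Ball}{\operatorname{Ball}}

\title{Robustness of Persuasion to Receiver Preferences:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradwohl, Hu and Smorodinsky proved that four properties of a finite Bayesian persuasion model coincide: continuity of the sender's value in the receiver's utility, robustness for a max-min sender, robustness for a regret-minimizing sender, and robustness to tie-breaking. We give a short, self-contained proof. It rests on two observations. A small change in the receiver's utility cannot hurt the sender much more than adverse tie-breaking does, and subtracting a multiple of her utility from his hurts her at least as much. The proof uses no geometry of best-reply regions, and it extends to compact spaces of states and actions.
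\end{abstract}

\section{Introduction}

In Bayesian persuasion \citep{KG,AM}, a sender (she) commits to a way of releasing information, and a receiver (he) acts on what he learns. The usual prediction for the sender's payoff relies on two conventions: the receiver's utility is known exactly, and he resolves indifference in her favor.

When can these conventions be relaxed? \citet*{GHS}, henceforth GHS, compare four requirements. A model is \emph{continuous} if the prediction changes little when the receiver's utility changes little. It is \emph{MM-robust} if the prediction remains nearly correct when the sender knows this utility only approximately and maximizes her worst-case payoff. It is \emph{RM-robust} if the same holds when she minimizes her worst-case regret. It is \emph{robust to tie-breaking} if she can approach the predicted payoff even when ties are resolved against her. The main result of GHS is that the four requirements are equivalent. They prove it by showing that each one is equivalent to a geometric condition on the receiver's best-reply regions.

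We show that the four can be compared directly. The following two-action variant of the opening example of GHS conveys the idea.

\begin{example}\label{ex:main}
A project is good or bad, with equal probabilities. The receiver gets $0$ from rejecting it, $-1$ from approving a bad project, and $c\in[0,1]$ from approving a good one. The sender gets $1$ from approval and $0$ from rejection. Approval is a best reply when the posterior probability of a good project is at least $1/(1+c)$, so the sender's value is $(1+c)/2$.

Now charge the receiver a small fee $t>0$ for approving; that is, subtract $t$ times the sender's utility from his. If $c=0$, he never approves and the value drops from $1/2$ to $0$. This is also what adverse tie-breaking does without a fee. If $c>0$ and $t\le c$, the sender does best by splitting the prior into the posteriors $0$ and $(1+t)/(1+c)$, and she loses only a factor of $1+t$. At the higher posterior, a receiver who pays no fee strictly prefers to approve. The same policy therefore works under any tie-breaking rule and against all nearby receivers.\hfill$\square$
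\end{example}

The fee works in every model. A receiver who is charged a multiple of the sender's utility gives her, at every belief, no more than the original receiver's worst best reply (Lemma~\ref{lem:fee}). Hence continuity implies robustness to tie-breaking. In the other direction, at a fixed belief a sufficiently small perturbation creates no new best replies. Hence a policy that does well under adverse tie-breaking does well against all nearby receivers (Lemma~\ref{lem:limits}). The equivalence follows from these two facts.

Section~\ref{sec:model} gives the definitions and the one limit argument we need. Section~\ref{sec:main} proves the equivalence (Theorem~\ref{thm:main}), which is Theorems~1 and~2 of GHS. These two sections contain the entire proof. Section~\ref{sec:further} recovers the geometric characterization and the genericity result of GHS, and extends the theorem to infinite models.

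\subsection{Related literature}

The theorem and the definitions are due to GHS. For sufficiency, they move each posterior into a region that survives perturbation, using lower hemicontinuity of linear systems, and then restore Bayes plausibility. For necessity, they build a virtual receiver, bound the sender's loss over a finite family of extreme policies, and approximate the virtual receiver by real ones. Our proof of the theorem needs none of these constructions. We keep, and reprove, the routine parts of their argument: upper semicontinuity and existence of policies (their Lemmas~1--3 and Propositions~1--2), and the comparisons in their Lemmas~4 and~6.

The fee is an old device. \citet{Mol} perturbed a follower's objective by a small multiple of the leader's in order to approximate pessimistic Stackelberg problems by optimistic ones, and \citet{LM} developed the method. A term of this form also appears in Lemma~8 of GHS, together with shifts that depend on the dimensions of the best-reply regions. Our contribution is to observe that the fee alone suffices when it is compared directly with adverse tie-breaking, and that this comparison, with Fatou's lemma for the converse, yields the whole equivalence.

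\citet*{LRS} study robustness to tie-breaking in persuasion. They give sufficient conditions for it and prove that it is generic in finite models. Our proof of Proposition~\ref{prop:critical} adapts their use of concavity at an interior prior. The formula in that proposition is the persuasion counterpart of one that \citet{vSZ} obtained for leadership games.

\section{Model and Preliminaries}\label{sec:model}

Fix a finite set of states $\Omega$, a finite set of actions $A$, a prior $\mu_0\in\Delta(\Omega)$ with full support, and a sender utility $v:A\times\Omega\to[0,1]$. A \emph{type} is a receiver utility $\theta:A\times\Omega\to\mathbb R$, and $G(\theta)$ denotes the resulting persuasion model. Types carry the sup norm, and $\Ball_\delta(\theta)$ is the closed ball of radius $\delta$ around $\theta$. We write $\theta(a,\mu)$ and $v(a,\mu)$ for the expected utilities of action $a$ at belief $\mu$.

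A \emph{signal policy} is a probability distribution on $\Delta(\Omega)$ with mean $\mu_0$. In the weak topology, the set $\Pi$ of policies is a closed subset of the compact metrizable space $\Delta(\Delta(\Omega))$, so it is compact.

Let $A^*(\theta,\mu):=\arg\max_{a\in A}\theta(a,\mu)$ be the set of best replies. The sender's payoffs from a belief, from a policy, and from the best policy are as follows, with favorable tie-breaking on the left and adverse tie-breaking on the right:
\begin{align*}
V(\theta,\mu)&:=\max_{a\in A^*(\theta,\mu)}v(a,\mu), &
\uV(\theta,\mu)&:=\min_{a\in A^*(\theta,\mu)}v(a,\mu),\\
W(\theta,\pi)&:=\int V(\theta,\mu)\,\pi(d\mu), &
\uW(\theta,\pi)&:=\int \uV(\theta,\mu)\,\pi(d\mu),\\
M(\theta)&:=\sup_{\pi\in\Pi}W(\theta,\pi), &
\uM(\theta)&:=\sup_{\pi\in\Pi}\uW(\theta,\pi).
\end{align*}
The integrands are Borel, being continuous on each of the finitely many Borel sets where $A^*(\theta,\cdot)$ is constant. Clearly $\uM\le M$. A policy $\pi$ is \emph{optimal} at $\theta$ if $W(\theta,\pi)=M(\theta)$.

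The next lemma says that, in the limit, perturbing the model can do no more than break ties.\footnote{The proof uses Skorokhod's representation theorem \citep[Theorem~6.7]{Bil}: if $\pi_n\to\pi$ weakly on a separable metric space, then there are random variables $X_n$ and $X$ on a common probability space, with laws $\pi_n$ and $\pi$, such that $X_n\to X$ almost surely.}

\begin{lemma}\label{lem:limits}
If $\theta_n\to\theta$ and $\pi_n\to\pi$ in $\Pi$, then
\[
\uW(\theta,\pi)\le\liminf_n W(\theta_n,\pi_n)\le\limsup_n W(\theta_n,\pi_n)\le W(\theta,\pi).
\]
\end{lemma}

\begin{proof}
Let $\mu_n\to\mu$. An action that is strictly worse than another at $(\theta,\mu)$ remains so nearby, so $A^*(\theta_n,\mu_n)\subseteq A^*(\theta,\mu)$ for large $n$. Since $v(a,\mu_n)\to v(a,\mu)$ for each $a$,
\begin{equation}\label{eq:pointwise}
\uV(\theta,\mu)\le\liminf_n V(\theta_n,\mu_n)\le\limsup_n V(\theta_n,\mu_n)\le V(\theta,\mu).
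\end{equation}
Apply \eqref{eq:pointwise} to random beliefs $X_n\to X$ with laws $\pi_n$ and $\pi$, and take expectations, using Fatou's lemma for $V(\theta_n,X_n)$ and for $1-V(\theta_n,X_n)$.
\end{proof}

\subsection{Robustness}

Suppose that the sender knows only that the type lies in a nonempty set $\Theta$. A \emph{max-min} policy for $\Theta$ maximizes $\inf_{\theta\in\Theta}W(\theta,\pi)$. A \emph{regret-minimizing} policy for $\Theta$ minimizes $\sup_{\theta\in\Theta}[M(\theta)-W(\theta,\pi)]$.

\begin{proposition}\label{prop:basic}
(i) Optimal, max-min, and regret-minimizing policies exist. (ii) $M$ is upper semicontinuous.
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:limits}, each $W(\theta,\cdot)$ is upper semicontinuous. So are the infima over $\theta\in\Theta$ of $W(\theta,\cdot)$ and of $W(\theta,\cdot)-M(\theta)$. All of these functions attain their maxima on the compact set $\Pi$.

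(ii) Let $\theta_n\to\theta$, and let $\pi_n$ be optimal at $\theta_n$. Pass to a subsequence along which $M(\theta_n)$ tends to its upper limit and $\pi_n$ tends to some $\pi\in\Pi$. By Lemma~\ref{lem:limits}, that upper limit is at most $W(\theta,\pi)\le M(\theta)$.
\end{proof}

\begin{definition}
The model $G(\theta_0)$ is \textbf{continuous} if $M$ is continuous at $\theta_0$. It is \textbf{robust to tie-breaking} if $\uM(\theta_0)=M(\theta_0)$.
\end{definition}

\begin{definition}\label{def:robust}
The model $G(\theta_0)$ is \textbf{MM-robust} if each $\epsilon>0$ admits a $\delta>0$ with the following property: whenever $\theta_0\in\Theta\subseteq\Ball_\delta(\theta_0)$ and $\pi^*$ is a max-min policy for $\Theta$,
\[
\sup_{\theta\in\Theta}\,\bigl|W(\theta,\pi^*)-M(\theta_0)\bigr|<\epsilon .
\]
It is \textbf{RM-robust} if the same holds with regret-minimizing policies in place of max-min policies.
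\end{definition}

\section{The Four Notions Are Equivalent}\label{sec:main}

\begin{theorem}[GHS, Theorems 1 and 2]\label{thm:main}
For every type $\theta_0$, the following are equivalent:
\begin{itemize}
\item $G(\theta_0)$ is continuous.
\item $G(\theta_0)$ is MM-robust.
\item $G(\theta_0)$ is RM-robust.
\item $G(\theta_0)$ is robust to tie-breaking.
\end{itemize}
\end{theorem}

The theorem follows from Propositions~\ref{prop:suff} and~\ref{prop:nec} below, which give the cycle
\[
\text{tie-breaking}\;\Rightarrow\;\text{MM and RM}\;\Rightarrow\;\text{MM or RM}\;\Rightarrow\;\text{continuity}\;\Rightarrow\;\text{tie-breaking}.
\]
Throughout this section, $M_0:=M(\theta_0)$.

\subsection{Sufficient Condition for Robustness}

A policy that is nearly optimal under adverse tie-breaking needs no adjustment to withstand small changes of type.

\begin{proposition}\label{prop:suff}
If $G(\theta_0)$ is robust to tie-breaking, then it is both MM-robust and RM-robust.
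\end{proposition}

\begin{proof}
Given $\epsilon>0$, put $\eta:=\epsilon/4$ and choose a policy $\hat\pi$ with $\uW(\theta_0,\hat\pi)>M_0-\eta$. By Lemma~\ref{lem:limits} with $\pi_n=\hat\pi$, and by Proposition~\ref{prop:basic}(ii), there is a $\delta>0$ such that
\[
M_0-\eta\le W(\theta,\hat\pi)\le M(\theta)\le M_0+\eta
\qquad\text{for all }\theta\in\Ball_\delta(\theta_0).
\]
Let $\theta_0\in\Theta\subseteq\Ball_\delta(\theta_0)$. On $\Theta$, the policy $\hat\pi$ earns at least $M_0-\eta$ and has regret at most $2\eta$. So at every $\theta\in\Theta$, a max-min policy earns at least $M_0-\eta$, and a regret-minimizing policy earns at least $M(\theta)-2\eta\ge M_0-3\eta$. Neither earns more than $M(\theta)\le M_0+\eta$. Both payoffs are thus within $3\eta<\epsilon$ of $M_0$.
\end{proof}

\subsection{Necessary Condition for Continuity and Robustness}

The receiver who pays the fee of Example~\ref{ex:main} has type $\theta-tv$.

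\begin{lemma}\label{lem:fee}
For every type $\theta$ and every $t>0$, we have $M(\theta-tv)\le\uM(\theta)$.
\end{lemma}

\begin{proof}
Fix a belief $\mu$, and let $a\in A^*(\theta-tv,\mu)$ and $b\in A^*(\theta,\mu)$. The optimality of $a$ and then that of $b$ give
\[
t\,[v(a,\mu)-v(b,\mu)]\le\theta(a,\mu)-\theta(b,\mu)\le0 .
\]
Hence $V(\theta-tv,\mu)\le\uV(\theta,\mu)$. Integrate against $\pi$ and take the supremum over $\pi\in\Pi$.
\end{proof}

\begin{proposition}\label{prop:nec}
If $G(\theta_0)$ is MM-robust or RM-robust, then it is continuous. If it is continuous, then it is robust to tie-breaking.
\end{proposition}

\begin{proof}
Assume either form of robustness. Given $\epsilon>0$, take $\delta$ from Definition~\ref{def:robust}, and let $\pi^*$ be a policy of the relevant kind for $\Theta=\Ball_\delta(\theta_0)$; one exists by Proposition~\ref{prop:basic}(i). Then $M(\theta)\ge W(\theta,\pi^*)>M_0-\epsilon$ throughout the ball. So $M$ is lower semicontinuous at $\theta_0$, and by Proposition~\ref{prop:basic}(ii) it is continuous there.

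Now assume continuity. By Lemma~\ref{lem:fee},
\[
M_0=\lim_{t\downarrow0}M(\theta_0-tv)\le\uM(\theta_0)\le M_0 .\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The two lemmas also measure the size of a discontinuity. If $\theta_n\to\theta_0$, then Lemma~\ref{lem:limits} gives $\liminf_n M(\theta_n)\ge\uW(\theta_0,\pi)$ for every $\pi$, and hence $\liminf_n M(\theta_n)\ge\uM(\theta_0)$. By Lemma~\ref{lem:fee}, the sequence $\theta_0-v/n$ attains this bound. So the largest downward jump of $M$ at $\theta_0$ is exactly $M(\theta_0)-\uM(\theta_0)$.
\end{remark}

\section{Critical Beliefs, Genericity, and Infinite Models}\label{sec:further}

Theorem~\ref{thm:main} does not depend on this section. We first recover the characterization of GHS, which now has to be checked only for tie-breaking.

Fix $\theta_0$. Let $B(a):=\{\mu:a\in A^*(\theta_0,\mu)\}$ be the best-reply region of $a$, and let $F$ be the set of actions whose region has dimension $|\Omega|-1$. Let $R(a)$ be the set of actions $b$ with $\theta_0(b,\omega)=\theta_0(a,\omega)$ for all $\omega$. Define
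\[
V_\Sigma(\mu):=\max_{a\in F\cap A^*(\theta_0,\mu)}\ \min_{b\in R(a)}v(b,\mu).
\]
This is the sender's payoff under the tie-breaking rule that GHS call $\Sigma$.

\begin{definition}
A belief $\mu$ is \textbf{non-critical} if there is an $a\in F\cap A^*(\theta_0,\mu)$ such that $v(b,\mu)=V(\theta_0,\mu)$ for all $b\in R(a)$.
\end{definition}

\begin{proposition}[GHS, Lemma 10 and Propositions 5--7]\label{prop:critical}
We have
\[
\max_{\pi\in\Pi}\int V_\Sigma\,d\pi=\uM(\theta_0).
\]
The four properties in Theorem~\ref{thm:main} hold if and only if this maximum equals $M(\theta_0)$, and also if and only if some optimal policy has only non-critical beliefs in its support.
\end{proposition}

The proof is in Appendix~\ref{app:proofs}. The idea is that an affine function lying above $\uV(\theta_0,\cdot)$ must also lie above $V_\Sigma$, so the two functions have the same concavification at the prior.

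GHS deduce genericity from a result of \citet*{LRS}. It also follows directly from Lemma~\ref{lem:fee}.

\begin{corollary}[GHS, Corollary 1]\label{cor:generic}
The four properties hold at Lebesgue-almost every type.
\end{corollary}

\begin{proof}
If $v=0$, they hold everywhere, so let $v\ne0$. Fix $\theta$. For $s<t$, Lemma~\ref{lem:fee} gives $M(\theta+sv)\le\uM(\theta+tv)$. The open intervals $\bigl(\uM(\theta+tv),M(\theta+tv)\bigr)$, $t\in\mathbb R$, are therefore pairwise disjoint, and only countably many are nonempty. So the set of types where the properties fail meets each line parallel to $v$ in a countable set. It is Borel, being the set of discontinuities of $M$, and Fubini's theorem shows that it is null.
\end{proof}

Finally, the proof of Theorem~\ref{thm:main} makes no essential use of finiteness or of full support.

\begin{proposition}\label{prop:compact}
Theorem~\ref{thm:main} remains true if $\Omega$ and $A$ are compact metric spaces, $\mu_0$ is any Borel prior, and $v$ and all types are continuous functions on $A\times\Omega$.
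\end{proposition}

Appendix~\ref{app:proofs} supplies the few changes needed.

\subsection{Two Caveats}

First, Proposition~\ref{prop:nec} needs the perturbations $\theta_0-tv$ to be allowed. Continuity within a restricted family of types is not enough. In Example~\ref{ex:main}, the value $(1+c)/2$ is continuous on $c\in[0,1]$, yet the model with $c=0$ is not robust to tie-breaking.

Second, the null set in Corollary~\ref{cor:generic} may depend on $v$ and $\mu_0$. This matches the statement in GHS. \citet*[Proposition~2]{LRS} prove more: one open set of types of full measure works for all sender utilities and all priors.

\appendix
\section{Proofs for Section~\ref{sec:further}}\label{app:proofs}

We begin with two standard facts about concavification.

\begin{lemma}\label{lem:cav}
Let $f:\Delta(\Omega)\to[0,1]$ be Borel, and let $m:=\sup_{\pi\in\Pi}\int f\,d\pi$.
(i) There is an affine function $\ell\ge f$ with $\ell(\mu_0)=m$.
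(ii) If $f$ is upper semicontinuous, then a policy with finite support attains $m$.
\end{lemma}

\begin{proof}
Let $\hat f(\mu)$ be the supremum of $\sum_i\lambda_if(\nu_i)$ over all finite convex combinations $\mu=\sum_i\lambda_i\nu_i$ of beliefs. Then $\hat f$ is bounded and concave, $\hat f\ge f$, and $\hat f(\mu_0)\le m$. A finite concave function on a convex set has a supporting affine function at each point of the relative interior \citep[Theorem~23.4]{Roc}. So some affine $\ell\ge\hat f$ has $\ell(\mu_0)=\hat f(\mu_0)$. Integrating $\ell\ge f$ gives $\ell(\mu_0)\ge m$, and hence $\ell(\mu_0)=\hat f(\mu_0)=m$.

By Carath\'eodory's theorem, applied to the graph of $f$, combinations of $|\Omega|+1$ beliefs suffice in the definition of $\hat f(\mu_0)$. They form a compact set, on which $\sum_i\lambda_if(\nu_i)$ is upper semicontinuous if $f$ is. This gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
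We suppress $\theta_0$ in $A^*$, $V$, $\uV$, $M$, and $\uM$, and put $g_a(\mu):=\min_{b\in R(a)}v(b,\mu)$, a continuous function of $\mu$.

Let $D$ be the set of beliefs $\nu$ such that $\theta_0(a,\nu)\ne\theta_0(b,\nu)$ whenever $b\notin R(a)$. It is obtained from the simplex by removing finitely many proper affine subspaces of its affine hull, so it is open and dense in the simplex. If $\nu\in D\cap B(a)$, then $A^*=R(a)$ at $\nu$ and at all nearby beliefs, so $a\in F$. The closed set $\bigcup_{a\in F}B(a)$ thus contains $D$ and is the whole simplex. Hence $V_\Sigma$ is well defined. It is upper semicontinuous, because
\[
\{V_\Sigma\ge r\}=\bigcup_{a\in F}\bigl(B(a)\cap\{g_a\ge r\}\bigr)
\]
is closed for every $r$. Since $R(a)\subseteq A^*(\mu)$ whenever $a\in A^*(\mu)$, we have $\uV\le V_\Sigma\le V$, and $V_\Sigma(\mu)=V(\mu)$ exactly when $\mu$ is non-critical.

By Lemma~\ref{lem:cav}(i), there is an affine $\ell\ge\uV$ with $\ell(\mu_0)=\uM$. Let $a\in F$. The convex set $B(a)$ has full dimension, so it is the closure of its interior, and $D\cap B(a)$ is dense in it. On $D\cap B(a)$ we have $g_a=\uV\le\ell$, so by continuity $g_a\le\ell$ on all of $B(a)$. Therefore $\uV\le V_\Sigma\le\ell$, and integrating gives $\sup_\pi\int V_\Sigma\,d\pi=\uM$. By Lemma~\ref{lem:cav}(ii), a policy $\pi^\circ$ with finite support attains this supremum. This proves the formula and, by Theorem~\ref{thm:main}, the first equivalence.

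If an optimal policy $\pi$ has only non-critical beliefs in its support, then $M=\int V_\Sigma\,d\pi\le\uM$, so $\uM=M$. Conversely, if $\uM=M$, then
\[
M=\int V_\Sigma\,d\pi^\circ\le\int V\,d\pi^\circ\le M .
\]
So $\pi^\circ$ is optimal, and $V_\Sigma=V$ at each of the finitely many beliefs in its support.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Sections~\ref{sec:model} and~\ref{sec:main} used finiteness only to show that $\Pi$ is compact, that $V$ and $\uV$ are well defined and Borel, and that \eqref{eq:pointwise} holds. They did not use full support.

The spaces $\Delta(\Omega)$ and $\Delta(\Delta(\Omega))$ are compact and metrizable in their weak topologies. The set $\Pi$ is defined by the closed conditions
\[
\int\Bigl(\int h\,d\mu\Bigr)\pi(d\mu)=\int h\,d\mu_0\qquad\text{for all continuous }h:\Omega\to\mathbb R,
\]
so it is compact.

The map $(\theta,a,\mu)\mapsto\theta(a,\mu)$ is jointly continuous, so $A^*(\theta,\mu)$ is nonempty and compact, and $V$ and $\uV$ are well defined. Let $(\theta_n,\mu_n)\to(\theta,\mu)$ and $a_n\in A^*(\theta_n,\mu_n)$. Every subsequence has a further subsequence along which $a_n$ converges to some $a$. Along it, $v(a_n,\mu_n)\to v(a,\mu)$, and passing to the limit in the best-reply inequalities gives $a\in A^*(\theta,\mu)$. Thus all limit points of $v(a_n,\mu_n)$ lie in $[\uV(\theta,\mu),V(\theta,\mu)]$. Taking $a_n$ best for the sender gives \eqref{eq:pointwise} and shows that $V$ is upper semicontinuous. Taking $a_n$ worst for her shows that $\uV$ is lower semicontinuous. In particular, both are Borel.
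\end{proof}

\end{document}
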